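# Sharp Lévy characterizations of fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishura and Valkeila characterized fractional Brownian motion (fBm) by Hölder continuity, the martingale property of its Molchan transform, and the $L^1$ limit of its renormalized quadratic variation at all times. Hu, Nualart and Song gave a version with the $1/H$-variation. We prove that every power $p\ge2$ characterizes fBm. No Hölder or moment condition is needed, and convergence in probability along one sequence of partitions suffices. We then show that the values of two power variations at a single time already suffice, provided the larger power $p$ satisfies $p\ge2$ when $H\ge1/2$ and $p>1/H$ when $H<1/2$. Counterexamples show that these ranges of exponents are exact.

## 1. Introduction

Fix $H\in(0,1)$ and put $\alpha=H-\frac12$. Let $Z$ be standard normal and $m_p=E|Z|^p$. Throughout, $X$ is a continuous process with $X_0=0$.

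### 1.1. Previous results

Consider the following properties.

* **(a)** The paths of $X$ are Hölder continuous of every order less than $H$.
* **(b)** For every $t$, $\;n^{2H-1}\sum_{j\le n}(X_{tj/n}-X_{t(j-1)/n})^2\to t^{2H}$ in $L^1$.
* **(b′)** For every $t$, $\;\sum_{j\le n}|X_{tj/n}-X_{t(j-1)/n}|^{1/H}\to m_{1/H}\,t$ in $L^1$.
* **(c)** $M_t=\int_0^t s^{-\alpha}(t-s)^{-\alpha}\,dX_s$ is a martingale in the filtration of $X$.

Mishura and Valkeila [MV] proved that a centered square integrable $X$ is an fBm of index $H$ if and only if (a), (b) and (c) hold.

Hu, Nualart and Song [HNS, Theorem 3.1] replaced (b) by (b′) and allowed $M$ to be a local martingale. For $H>1/2$ they also assume that the bracket $[M]$ is absolutely continuous. They show that this assumption cannot be dropped when $1/2<H<3/4$ [HNS, Proposition 3.4], and they remark that (a) is automatic in their theorem when $H<1/2$. To my knowledge these are the strongest earlier characterizations of this type.

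### 1.2. Setting

We work on $[0,T]$ and use a weak form of (c) that needs no Hölder regularity.

**Condition (M).** Almost surely, $Y_t=\lim_{\varepsilon\downarrow0}\int_\varepsilon^t s^{-\alpha}dX_s$ exists (this is automatic if $H\le 1/2$). Moreover, for some filtration satisfying the usual conditions, there is a càdlàg local martingale $M$ with $M_0=0$ and
$$\int_0^t(t-s)^{-\alpha}Y_s\,ds=\int_0^tM_s\,ds,\qquad 0\le t\le T.\tag{1}$$
The identity does not involve $M_T$, and we take $M_T=M_{T-}$.

Under (a), the process in (c) is continuous and equals $\int_0^t(t-s)^{-\alpha}dY_s$; see [NVV] and [MV, §2.3]. Integrating in $t$ gives (1). So (a) and (c) imply (M). In (M), however, $M$ may jump and need not be integrable.

Let $(\pi_n)$ be deterministic partitions of $[0,T]$ into cells $I=(s,t]$, with mesh $|\pi_n|\to0$. They need not be nested. Call the sequence **regular** if, for some $c\in(0,1]$ and all $n$, each cell of $\pi_n$ is at least $c$ times as long as the preceding cell. Any sequence of uniform partitions is regular. With $\Delta_IX=X_t-X_s$, put
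$$V_n^p(t)=\sum_{I\in\pi_n,\ I\subset[0,t]}|I|^{1-pH}\,|\Delta_IX|^p .$$

### 1.3. New results

**Theorem 1 (one power, all times).** Assume one of the following:

1. $H\le1/2$ and $p\ge2$;
2. $H>1/2$, $p\ge2$, and $(\pi_n)$ is regular.

Then $X$ is an fBm of index $H$ on $[0,T]$ if and only if (M) holds and
$$V_n^p(t)\to m_p\,t\quad\text{in probability, for every }t\in[0,T].\tag{2}$$
If $H\ge1/2$ and we add to (M) the requirement that $[M]$ be absolutely continuous, the equivalence holds for every $p>0$ and every $(\pi_n)$.

This contains both earlier theorems. Along dyadic partitions, (b) and (b′) give (2) at dyadic times, with $p=2$ and $p=1/H$ respectively. Monotonicity then gives (2) at all times.

**Theorem 2 (two powers, one time).** Let $0<q<p$, where
$$p\ge2\ \text{ if }H\ge\tfrac12,\qquad p>1/H\ \text{ if }H<\tfrac12 .$$
If $H>1/2$, assume that $(\pi_n)$ is regular. Then $X$ is an fBm of index $H$ on $[0,T]$ if and only if (M) holds and
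$$V_n^q(T)\ge m_qT-o_P(1),\qquad V_n^p(T)\le m_pT+o_P(1).\tag{3}$$

For example, let $H>1/4$. A process satisfying (M) is an fBm on all of $[0,1]$ as soon as, in probability along some subsequence,
$$n^{2H-1}\sum_{j\le n}(X_{j/n}-X_{(j-1)/n})^2\to1,\qquad n^{4H-1}\sum_{j\le n}(X_{j/n}-X_{(j-1)/n})^4\to3 .$$
By the next theorem, this statement is false for $H\le1/4$.

**Theorem 3 (sharpness).** In each case below there is a centered square integrable $X$ that satisfies (a) and (c), is not an fBm, and has the stated property.

* **(A)** For any $H\in(0,1)$: (2) holds, even in $L^1$, for all $p\in(0,2)$ and all $(\pi_n)$.
* **(B)** For any $H>1/2$: along some sequence $(\pi_n)$, (2) holds in $L^1$ for all $p>0$.
* **(C)** For any $H<1/2$ and $0<q<p\le1/H$: along some sequence of uniform partitions, $V_n^q(T)\to m_qT$ and $V^p_n(T)\to m_pT$ in probability.

So the exponent ranges in Theorems 1 and 2 cannot be enlarged, and a restriction on the partitions is needed exactly when $H>1/2$. Part (A) also shows that absolute continuity cannot be dropped from [HNS] in the remaining range $3/4\le H<1$. Part (C) uses a sparse sequence of meshes; I make no sharpness claim there for the full sequence of uniform partitions.

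**Method and credit.** The main new step is a lower bound for the quadratic variation of $X$ in terms of $[M]$, valid without integrability (Proposition 5). For $H<1/2$ it rests on a pathwise averaging identity, analogous to the prediction formula for fBm (see [SV]). Two devices come from [HNS]: approximating the volatility by step processes, and adding an independent martingale with singular bracket. The sensitivity of power variations to jumps of the driving process is familiar for Lévy-driven moving averages [BLP].

## 2. Preliminaries

Let $k(x)=\kappa x^\alpha1_{x>0}$. For $I=(s,t]$ put
$$g_I(y)=k(t-y)-k(s-y).$$
The constant $\kappa>0$ is chosen so that $\int_{\mathbb R}g_I^2=|I|^{2H}$. By the mean value theorem,
$$|g_I(y)|\le C|I|\,|r-y|^{\alpha-1}\qquad\text{if }r\in I,\ |r-y|\ge2|I|.\tag{4}$$

Under (M), put $\gamma=\Gamma(1+\alpha)\Gamma(1-\alpha)$ and $N=M/(\gamma\kappa)$. We use two classical facts.

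* If $B$ is a two-sided Brownian motion, then $B^H_t=\int_{\mathbb R} g_{(0,t]}\,dB$ is an fBm [MvN].
* An fBm satisfies (a) and (c), with $N_t=\int_0^ts^{-\alpha}dB_s$ for a Brownian motion $B$. This is due to Molchan; see [NVV], and [HNS, (3.4)] for the constant.

**Lemma 4.** Assume (M). For each $t$, almost surely,
$$Y_t=\int_0^tk(t-s)\,dN_s .$$
If $\alpha\le0$, then $N$ is continuous. If $\alpha<0$, then moreover
$$\sup_{u\le T}\Big|\int_0^uk(t-s)\,dN_s\Big|\le\|Y\|_\infty.\tag{5}$$

*Proof.* If $\alpha=0$, then $N=Y=X$.

If $\alpha>0$, apply the Riemann–Liouville integral of order $\alpha$ to (1) and differentiate. This gives
$$\gamma Y_t=\alpha\int_0^t(t-s)^{\alpha-1}M_s\,ds=\int_0^t(t-s)^\alpha dM_s.$$

Now let $\theta=-\alpha>0$. Differentiating (1) gives $M_t=\theta\int_0^t(t-r)^{\theta-1}Y_r\,dr$, so $M$ is continuous. For $r<u<t$,
$$\theta\int_r^u(t-s)^{-\theta-1}(s-r)^{\theta-1}ds=\frac1{t-r}\Big(\frac{u-r}{t-u}\Big)^{\theta}.$$
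Integrate by parts, use Fubini's theorem and this identity, and note that $\theta/\gamma=\sin(\pi\theta)/\pi$. With $Y=0$ on $(-\infty,0]$, we get for $u<t$
$$\begin{aligned}
\int_0^uk(t-s)\,dN_s&=\frac1\gamma\Big[(t-u)^{-\theta}M_u-\theta\int_0^u(t-s)^{-\theta-1}M_s\,ds\Big]\\
&=\frac{\sin\pi\theta}{\pi}\int_0^uY_r\Big(\frac{t-u}{u-r}\Big)^{1-\theta}\frac{dr}{t-r}\\
&=\frac{\sin\pi\theta}{\pi}\int_0^\infty Y_{u-(t-u)x}\,\frac{x^{\theta-1}}{1+x}\,dx .
\end{aligned}$$
The last expression is an average of $Y$ against a probability density. It is therefore bounded by $\|Y\|_\infty$, and it tends to $Y_t$ as $u\uparrow t$. A continuous local martingale that converges almost surely has finite bracket [RY, V.1.8]. So the stochastic integral exists up to time $t$ and equals $Y_t$. ∎

**Volatility.** Let $N^c$ be the continuous martingale part of $N$. Let $v$ be a predictable density of the absolutely continuous part of $[N^c]$, and put
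$$\sigma_t=t^\alpha\sqrt{v_t}.$$
Under (M),
$$X\text{ is an fBm}\iff\text{almost surely, $[N]$ is absolutely continuous and $\sigma=1$ a.e.}\tag{6}$$
The forward implication is Molchan's result, since $X$ determines $N$. For the converse, $N$ is continuous with bracket $\int_0^ts^{-2\alpha}ds$. By Lévy's theorem it has the law of $\int s^{-\alpha}dB_s$. Lemma 4 and the formula $X_t=\lim_{\varepsilon\downarrow0}\int_\varepsilon^ts^\alpha dY_s$ then identify the law of $X$.

**Normalized increments.** For $r\in I\in\pi_n$ and an integrator $R$, put
$$u_n(r)=|I|^{-H}\Delta_IX,\qquad w_n^R(r)=|I|^{-H}\int_0^Tg_I\,dR,\qquad w_n=w_n^N.$$
By Lemma 4, $w_n(r)=|I|^{-H}\Delta_IY$. Integrating $\Delta_IX-r^\alpha\Delta_IY=\int_I(y^\alpha-r^\alpha)\,dY_y$ by parts gives, for $a>0$ and $|\pi_n|<a/2$,
$$\sup_{a\le r\le T}|u_n(r)-r^\alpha w_n(r)|\le C_a\|Y\|_\infty|\pi_n|^{1-H}.\tag{7}$$

At partition points, $V_n^p(t)=\int_0^t|u_n|^p$. By monotonicity, (2) is equivalent to
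$$\int_a^b|u_n|^p\to m_p(b-a)\quad\text{in probability, for all }0\le a<b\le T.\tag{8}$$

## 3. The quadratic variation controls the bracket

**Proposition 5.** Assume (M), and assume that $(\pi_n)$ is regular if $H>1/2$. There is a constant $c_0>0$ such that the following hold for all $0<a<b<T$.

1. Almost surely, $\liminf_n\int_a^bw_n^2\ge c_0(N_\tau-N_{\tau-})^2$ for all $\tau\in(a,b)$.
2. If $N$ is continuous, then $\int_a^bw_n^2\ge\frac{c_0}2([N]_b-[N]_a)-o_P(1)$.

*Proof.* Write the cells of $\pi_n$ as $I_j=(t_{j-1},t_j]$, with lengths $h_j$. Put
$$G_j=h_j^{-\alpha}g_{I_j},\qquad S_j(u)=\int_0^uG_j\,dN.$$
Then $\int_{I_j}w_n^2=S_j(t_j)^2$.

*Step 1: a kernel lower bound.* We claim that, for every cell except the last,
$$G_j(y)^2+G_{j+1}(y)^2\ge c_0\qquad(y\in I_j).\tag{9}$$
When $\alpha\le0$ we exclude the point $y=t_j$. This is harmless, since $N$ is then continuous.

If $\alpha\le0$, then $G_j(y)\ge\kappa$. If $\alpha>0$, put $x=t_j-y$. When $x\ge c\,2^{-1/\alpha}h_j$, we have $G_j(y)\ge\kappa c^\alpha/2$. Otherwise regularity gives $x\le2^{-1/\alpha}h_{j+1}$, and
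$$G_{j+1}(y)=\kappa h_{j+1}^{-\alpha}\big((h_{j+1}+x)^\alpha-x^\alpha\big)\ge\kappa/2.$$

*Step 2: jumps.* Only $\alpha>0$ needs attention. In this case $G_j$ is continuous, nonnegative and unimodal, with maximum $\kappa$ at $t_{j-1}$. It vanishes after $t_j$. It is at most $C(h_j/\delta)^{1-\alpha}$ before $t_{j-1}-\delta$.

For a càdlàg function $F$, integration by parts against $F-F(t_{j-1})$ therefore gives
$$\sup_u\Big|\int_0^uG_j\,dF\Big|\le C\operatorname{osc}\big(F;[(t_{j-1}-\delta)^+,t_j]\big)+C\|F\|_\infty(h_j/\delta)^{1-\alpha}.\tag{10}$$

Suppose $N$ jumps by $J$ at $\tau\in I_j$. Apply (10) to $F=N-J1_{[\tau,T]}$, which is continuous at $\tau$. Letting $n\to\infty$ and then $\delta\to0$ shows that $S_i(t_i)=JG_i(\tau)+o(1)$ for $i=j,j+1$. Now (9) proves part 1.

*Step 3: uniform smallness.* Suppose $N$ is continuous. Then
$$\eta_n:=\max_j\sup_u|S_j(u)|\to0\quad\text{a.s.}$$
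For $\alpha>0$ this follows from (10). For $\alpha=0$ it is uniform continuity. For $\alpha<0$, (5) gives $\eta_n\le2|\pi_n|^{-\alpha}\|Y\|_\infty$.

*Step 4: conclusion.* Apply Itô's formula to $S_j^2$ on $[t_{j-2},t_j]$ and discard $S_j(t_{j-2})^2\ge0$. Sum over the $j$ with $I_{j-1}\cup I_j\subset[a,b]$. This gives $\int_a^bw_n^2\ge A_n+2L_n(T)$, where
$$A_n=\sum_j\int_{t_{j-2}}^{t_j}G_j^2\,d[N],\qquad L_n(u)=\int_0^u\sum_j1_{(t_{j-2},t_j]}S_jG_j\,dN .$$
Each time lies in at most two of these intervals, so $[L_n]_T\le2\eta_n^2A_n$.

Fix $x,\lambda>0$. By the exponential supermartingale inequality, with probability at least $1-e^{-\lambda x}$,
$$-2L_n(T)\le2x+\lambda[L_n]_T\le2x+2\lambda\eta_n^2A_n.$$
Step 3 then gives
$$\limsup_nP\Big(\int_a^bw_n^2<\tfrac12A_n-2x\Big)\le e^{-\lambda x}.$$
Let $\lambda\to\infty$. Finally, (9) gives $A_n\ge c_0([N]_{b-2|\pi_n|}-[N]_{a+2|\pi_n|})$, and $[N]$ is continuous. ∎

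## 4. A law of large numbers

We start with a standard Gaussian fact.

**Lemma 6.** Let $U_n$ be the normalized increments of an fBm. Let $F$ be continuous on $[a,b]\times\mathbb R$, with polynomial growth in the second variable, uniformly in the first. Then
$$\int_a^bF(r,U_n(r))\,dr\to\int_a^bEF(r,Z)\,dr\quad\text{in }L^2.$$

*Proof.* Each $U_n(r)$ is standard normal. For fixed $r\ne r'$, the correlation of $U_n(r)$ and $U_n(r')$ is $O(|\pi_n|^{2-2H})$. So the covariance of $F(r,U_n(r))$ and $F(r',U_n(r'))$ tends to $0$. It is uniformly bounded, so the variance of the integral tends to $0$. ∎

For a finite measure $\mu$ on $[0,T]$ and $r\in I\in\pi_n$, put
$$Q_n^\mu(r)=|I|^{-2H}\int g_I^2\,d\mu .$$
Let $\mu'$ denote the density of the absolutely continuous part of $\mu$.

**Lemma 7.** If $H<1/2$, assume that $\mu$ is absolutely continuous and $\mu'\in L^\rho_{\rm loc}(0,T)$ for some $\rho>1/(2H)$. If $H\ge1/2$, assume nothing further. Then $Q_n^\mu\to\mu'$ a.e.

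*Proof.* Let $\nu_r=|\mu-\mu'(r)\,dy|$, a measure on $\mathbb R$, and let $h=|I|$. Then
$$|Q_n^\mu(r)-\mu'(r)|\le h^{-2H}\int g_I^2\,d\nu_r.$$
By Lebesgue's differentiation theorem, for a.e. $r$ the function $\omega(x)=\nu_r([r-x,r+x])/x$ is bounded and tends to $0$ as $x\to0$.

By (4), the region $|y-r|\ge2h$ contributes at most $C\sum_{i\ge1}2^{i(2H-2)}\omega(2^{i+1}h)$, which tends to $0$.

If $\alpha\ge0$, the region $|y-r|<2h$ contributes at most $C\omega(2h)$. If $\alpha<0$, the exponent $\rho'$ conjugate to $\rho$ satisfies $2\alpha\rho'>-1$. Hölder's inequality then bounds this contribution by
$$C\Big(h^{-1}\int_{r-2h}^{r+2h}|\mu'(y)-\mu'(r)|^\rho dy\Big)^{1/\rho},$$
which tends to $0$ for a.e. $r$. ∎

Write $\bar f(x)=Ef(xZ)$.

**Proposition 8.** Assume (M). If $H<1/2$, assume also that for some $\rho>1/(2H)$, almost surely $[N]$ is absolutely continuous with $v\in L^\rho_{\rm loc}(0,T)$. Let $(\pi_n)$ be arbitrary and $0\le a<b\le T$. Consider the statement
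$$\int_a^bf(u_n(r))\,dr\to\int_a^b\bar f(\sigma_r)\,dr\quad\text{in probability}.\tag{11}$$

1. (11) holds for bounded uniformly continuous $f$.
2. Suppose $\int_a^b|u_n|^p$ is bounded in probability. Then (11) holds for continuous $f$ with $f(x)=o(|x|^p)$ at infinity. Moreover $\int_a^b\sigma^p<\infty$ a.s., and
$$\int_a^b|u_n|^p\ge m_p\int_a^b\sigma^p-o_P(1).\tag{12}$$
3. Suppose $a>0$, $[N]$ is absolutely continuous, and $\sigma$ is bounded by a constant. Then (11) holds for continuous $f$ of polynomial growth.

For $a>0$, the same statements hold with $r^\alpha w_n(r)$ in place of $u_n(r)$.

*Proof of 1.* Since $f$ is bounded, we may assume $a>0$. By (7), we may replace $u_n$ by $r^\alpha w_n$.

*Decomposition.* Take a predictable density of $d[N^c]$ with respect to $d[N^c]+dt$ [JS, I.3.13]. The set where it equals $1$ carries the singular part of $[N^c]$. Hence, on an extension of the probability space,
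$$N^c=\int\sqrt v\,dB+N^s,$$
where $B$ is a Brownian motion and $[N^s]$ is singular [KS, Theorem 3.4.2]. Extend $B$ independently to negative times.

The purely discontinuous part of $N$ vanishes unless $\alpha>0$. It is the sum of a finite variation process and a purely discontinuous local martingale with bounded jumps [JS, I.4.17]. After stopping, the latter is an $L^2$ limit of compensated sums of jumps, which have finite variation. So we can write $N-N^c=A+R^d$, where $A$ has finite variation and $R^d$ is purely discontinuous and locally square integrable. The predictable bracket $\langle R^d\rangle_T$ can be made as small in probability as we wish.

Approximate $\sqrt v$, in measure for $\mathbf m=dr\otimes P$, by a predictable step process $\zeta$ with deterministic step times and finitely many values. Then
$$N=\zeta\cdot B+A+R,\qquad R=(\sqrt v-\zeta)\cdot B+N^s+R^d.$$
The three terms of $R$ are orthogonal, so $\langle R\rangle'=(\sqrt v-\zeta)^2+\langle R^d\rangle'$. Given $\delta>0$, we can therefore arrange that
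$$\mathbf m(\langle R\rangle'\ge\delta)\le\delta.\tag{13}$$

*The term $A$.* Here $\alpha>0$. The $g_I$ are nonnegative, and their sum over $\pi_n$ is at most $k(T)$ on $[0,T]$. So
$$\int_0^T|w_n^A|\le|\pi_n|^{1-H}k(T)\int_0^T|dA|\to0.$$

*The term $R$.* Lenglart's inequality [JS, I.3.30] gives
$$P(|w_n^R(r)|>\delta^{1/4})\le\delta^{1/2}+P(Q_n^{d\langle R\rangle}(r)\ge\delta).$$
Integrate in $r$ and apply Lemma 7 pathwise. With (13), this yields
$$\limsup_n\mathbf m(|w_n^R|>\delta^{1/4})\le T\delta^{1/2}+\delta.$$

*The term $\zeta\cdot B$.* Let $U_n$ be the normalized increments of $B^H_t=\int g_{(0,t]}dB$. Let $r$ be interior to a step of $\zeta$. By (4), times before that step contribute $O(|\pi_n|^{1-H})$ in $L^2$ to both $w_n^{\zeta\cdot B}(r)$ and $U_n(r)$. Hence $w_n^{\zeta\cdot B}(r)-\zeta_rU_n(r)\to0$ in $L^2$.

Apply Lemma 6 on each step, for each of the finitely many values of $\zeta$. This gives
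$$\int_a^bf(r^\alpha w_n^{\zeta\cdot B}(r))\,dr\to\int_a^b\bar f(r^\alpha\zeta_r)\,dr\quad\text{in probability}.$$
Both $f$ and $\bar f$ are bounded and uniformly continuous. Letting $\delta\to0$ proves part 1.

*Proof of 2.* Apply part 1 to $|x|^p\wedge K$ and let $K\uparrow\infty$. This gives the finiteness of $\int_a^b\sigma^p$, and (12). For each $\varepsilon>0$ there is a compactly supported continuous $f_\varepsilon$ with $|f(x)-f_\varepsilon(x)|\le\varepsilon|x|^p$. So (11) follows from part 1.

*Proof of 3.* We have $v_y\le Cy^{-2\alpha}$. Split the integral defining $Q_n^{d[N]}$ at $a/2$ and use (4). This shows $Q_n^{d[N]}\le C_a$ on $[a,T]$ for large $n$. By the Burkholder–Davis–Gundy (BDG) inequality, every moment of $w_n(r)$ is bounded uniformly in such $n$ and $r$. Now use (7) and part 2. ∎

## 5. Proofs of the characterizations

An fBm satisfies (M), with $[M]$ absolutely continuous. By Lemma 6 it satisfies (8) for every $p>0$. It remains to prove sufficiency in both theorems.

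**Proof of Theorem 1.** We first show that $[N]$ is absolutely continuous and $\sigma$ is bounded by a constant.

Consider cases 1 and 2. Since $p\ge2$, Hölder's inequality, (7) and (8) give, for $0<a<b<T$,
$$\int_a^bw_n^2\le m_p^{2/p}(b-a)\max_{a\le r\le b}r^{-2\alpha}+o_P(1).\tag{14}$$
Along a subsequence, the error terms tend to $0$ almost surely for all rational $a,b$. Apply Proposition 5(1) and shrink $(a,b)$ to a point. This shows that $N$ has no jumps.

Proposition 5(2) and (14) now give, almost surely for all rational $a,b$,
$$[N]_b-[N]_a\le C(b-a)\max_{a\le r\le b}r^{-2\alpha}.$$
So $[N]$ is absolutely continuous and $\sigma^2\le C$ a.e.

In the last assertion of the theorem, absolute continuity is assumed and $H\ge1/2$. There (8) and (12) give $\int_a^b\sigma^p\le b-a$ for all rational $a,b$. So $\sigma\le1$ a.e.

In every case Proposition 8(3) now applies to $f(x)=|x|^p$. Comparing with (8) gives $\int_a^b\sigma^p=b-a$ for all rational $0<a<b<T$. Thus $\sigma=1$ a.e., and (6) finishes the proof. ∎

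**Proof of Theorem 2.** First let $H<1/2$. We check the hypothesis of Proposition 8. By Lemma 4, $N$ is continuous. By (3) and Proposition 5(2), there is a subsequence along which, almost surely, $\sup_n\int_0^T|u_n|^p<\infty$ and
$$\liminf_n\int_a^bw_n^2\ge\tfrac{c_0}2([N]_b-[N]_a)\quad\text{for all rational }0<a<b<T.$$
Fix such an outcome and a compact interval $J\subset(0,T)$. By (7), $(w_n^2)$ is bounded in the reflexive space $L^{p/2}(J)$. Any weak limit point $\phi$ satisfies $d[N]\le(2/c_0)\phi\,dr$ on $J$. So $[N]$ is absolutely continuous and $v\in L^{p/2}_{\rm loc}(0,T)$, where $p/2>1/(2H)$.

Proposition 8(2) therefore applies for every $H$. Use (12), then (11) with $f(x)=|x|^q$, and compare with (3). Almost surely,
$$1\le\Big(\frac1T\int_0^T\sigma^q\Big)^{1/q}\le\Big(\frac1T\int_0^T\sigma^p\Big)^{1/p}\le1 .$$
Equality in Jensen's inequality forces $\sigma=1$ a.e.

It remains to exclude jumps and a singular bracket. By (12),
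$$\int_0^t|u_n|^p\ge m_pt-o_P(1),\qquad\int_t^T|u_n|^p\ge m_p(T-t)-o_P(1).$$
By (3), the sum of the left sides is at most $m_pT+o_P(1)$. So (8) holds, and Theorem 1 applies. ∎

## 6. Proof of Theorem 3

By scaling we may take $T=3$. Let $X^\circ$ be an fBm, with martingale $N^\circ=\int s^{-\alpha}dB_s$.

Let $R$ be a continuous square integrable martingale that vanishes on $[0,1]$. Suppose that, with deterministic constants,
$$\int g_I^2\,d[R]\le C_\beta|I|^{2\beta}\quad\text{for all intervals }I\subset[0,3]\text{ and all }\beta<H.\tag{15}$$
By the BDG inequality and Kolmogorov's criterion, $Y^R_t=\int_0^tk(t-y)\,dR_y$ has a version satisfying (a). So does $X^R_t=\int_0^ts^\alpha dY^R_s$. The stochastic Fubini theorem gives
$$\int_0^t(t-s)^{-\alpha}Y_s^R\,ds=\gamma\kappa\int_0^t(t-y)\,dR_y=\gamma\kappa\int_0^tR_s\,ds.$$
Hence $X^R$ satisfies (M) with $N=R$.

The process $X=X^\circ+X^R$ is centered and square integrable, and it satisfies (a) and (M) with $N=N^\circ+R$. It also satisfies (c), because $M$ is a true martingale adapted to the filtration of $X$. All three examples have this form.

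### 6.1. Singular brackets: parts (A) and (B)

Take $R_t=W_{\mu([0,t])}$. Here $W$ is an independent Brownian motion, and $\mu$ is a probability measure on a compact Lebesgue-null set $F\subset[1,2]$.

Suppose that $\mu(J)\le C|J|\psi(|J|)$ for all intervals $J$. Here $\psi\ge1$ is nonincreasing, and $\psi(\lambda x)\le C\lambda^{-H}\psi(x)$ for $0<\lambda\le1$. For $r\in I$, put $h=|I|$ and $d=\operatorname{dist}(r,F)$. We claim that
$$h^{-2H}\!\int g_I^2\,d\mu\le C\psi(h),\qquad h^{-2H}\!\int g_I^2\,d\mu\le C\psi(d)\min(1,h/d)^{2-2H}\quad(d>0).\tag{16}$$

Dyadic decomposition at the endpoints of $I$ bounds the integral over $|y-r|<2h$ by
$$C\sum_{i\ge0}(2^{-i}h)^{2H}\psi(2^{-i}h)\le Ch^{2H}\psi(h).$$
For $x\ge2h$, (4) and dyadic decomposition bound the integral over $|y-r|\ge x$ by $Ch^2x^{2H-2}\psi(x)$. Taking $x=2h$ proves the first bound in (16), and also the second when $d<2h$. Taking $x=d$ proves the second when $d\ge2h$.

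Both measures below satisfy $\mu(J)\le C_\varepsilon|J|^{1-\varepsilon}$ for every small $\varepsilon>0$. So (15) follows from (16). By (6), $X$ is not an fBm.

Since $E|w_n^R|^p=m_p(Q_n^\mu)^{p/2}$, it suffices to prove
$$\int_0^3(Q_n^\mu)^{p/2}\to0.\tag{17}$$
Indeed, (17) and (7) show that the normalized increments of $X^R$ tend to $0$ in $L^p(dr\otimes P)$. Lemma 6 for $X^\circ$ then gives (2) in $L^1$ for $X$.

**Part (A).** Let $F\subset[1,2]$ be the symmetric Cantor set whose $j$th generation consists of $2^j$ intervals of length $\ell_j=2^{-j}/(j+1)$. Let $\mu$ give each of them mass $2^{-j}$.

If $\ell_{j+1}\le|J|<\ell_j$, then $\mu(J)\le2^{1-j}\le4(j+2)|J|$. So we may take $\psi(x)=1+\log^+(1/x)$.

The set $\{d\le\ell_j\}$ has Lebesgue measure at most $3/(j+1)$. Hence $\{\psi(d)>\lambda\}$ has measure at most $C/\lambda$, and $\psi(d)^{p/2}$ is integrable on $[0,3]$ for $p<2$. Now (16) and dominated convergence give (17) along every $(\pi_n)$. ∎

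**Part (B).** Start with $F_0=[1,2]$. To form $F_n$, split each component of $F_{n-1}$ into equal blocks of length $b_n$. In each block keep the rightmost closed subinterval of length $b_n/\lambda_n$.

Put $D_0=1$, $D_n=\lambda_1\cdots\lambda_n$ and $F=\bigcap F_n$. Let $\mu$ be the weak limit of $D_n1_{F_n}dy$. Each block of generation $n$ has mass $D_{n-1}b_n$.

Since $1/2<H<1$, we can choose $\eta_n\in(0,\frac14)$, then $\lambda_n>1/\eta_n$, then $b_n$, so that
$$D_{n-1}\eta_n^{2-2H}\le\frac1n,\qquad D_{n-1}\lambda_n^{1-2H}\eta_n^{-2H}\le\frac1n,\qquad b_n\le D_n^{-n}.$$
If $b_{n+1}\le|J|\le b_n$, then $\mu(J)\le3D_n|J|\le3|J|^{1-1/n}$. So (16) holds with $\psi(x)=\max(1,x^{-\varepsilon})$, for each $\varepsilon\in(0,H]$.

Let $\pi_n$ contain, as a *long cell*, the final subinterval of length $h=\eta_nb_n$ of each block of generation $n$. For a long cell, the mass of its own block lies within $b_n/\lambda_n$ of its right endpoint. The $i$th preceding block lies at distance at least $ib_n/2$. So on long cells,
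$$Q_n^\mu\le Ch^{-2H}D_{n-1}b_n\Big[(b_n/\lambda_n)^{2H-1}+h^2\sum_{i\ge1}(ib_n)^{2H-3}\Big]\le\frac Cn .$$

Let $E_n$ be the rest of $[0,3]$. On $E_n$, $d$ is at least the distance to the finite set of endpoints of long cells. With $\varepsilon=H/n$, the function $\psi(d)^n$ is therefore integrable on $E_n$. By (16) and dominated convergence, we can divide $E_n$ into cells shorter than $b_n$, so fine that $\|Q_n^\mu\|_{L^n(E_n)}\le1/n$.

Then $|\pi_n|\to0$, and (17) holds for every $p$. ∎

### 6.2. Noise concentrated at grid points: part (C)

Let $H<1/2$ and $0<q<p\le1/H$. The singularity of $k$ lets us insert almost two-valued noise at grid points in $[1,2]$, using volatility that is small in $L^{1/H}$. We then correct both power variations on $[2,3]$.

*Step 1: the noise.* Since $m_q^{1/q}<m_p^{1/p}$, we can choose $c_*>0$ with $m_q<c_*^q<\frac32m_q$ and $c_*^p<m_p$. Let $\xi$ be the value at time $\Lambda$ of a Brownian motion stopped on reaching $\pm c_*$. For $\ell\in\{q,p\}$ put
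$$f_\ell(x)=E|x+\xi|^\ell,\qquad\Phi_\ell(\sigma)=\int_1^2\bar f_\ell(\sigma_r)\,dr.$$
The function $\bar f_\ell$ is continuous and $O(1+|x|^{1/H})$, so $\Phi_\ell$ is continuous on $L^{1/H}(1,2)$. Also $\Phi_\ell(0)=E|\xi|^\ell\to c_*^\ell$ as $\Lambda\to\infty$. We can therefore fix $\Lambda$ and $\varepsilon_0>0$ such that
$$m_q<\Phi_q(\sigma)<\tfrac32m_q\quad\text{and}\quad\Phi_p(\sigma)<m_p\qquad\text{whenever }\|\sigma\|_{L^{1/H}(1,2)}\le\varepsilon_0.\tag{18}$$

For $K>0$, consider the bounded profile
$$\varphi(x)=\kappa^{-1}(\Lambda/K)^{1/2}x^{-H}1_{(e^{-K},1)}(x).$$
It satisfies $\int k^2\varphi^2=\Lambda$. Its norm $\|\varphi\|_{1/H}=\kappa^{-1}\Lambda^{1/2}K^{H-1/2}$ tends to $0$ as $K\to\infty$.

*Step 2: the layers.* We construct martingales $N^1,N^2,\dots$ from Brownian motions $W^1,W^2,\dots$, independent of each other and of $B$. Put $h_0=1$.

At stage $n$, let $\varepsilon_n=2^{-n-1}\varepsilon_0h_{n-1}$. Choose a profile $\varphi_n$ with $\|\varphi_n\|_2\le\|\varphi_n\|_{1/H}\le\varepsilon_n$. Let $h_n\le h_{n-1}/2$ be a negative power of $2$, to be fixed in Step 3. Let $\pi_n$ be uniform with step $h_n$. Mark the points $e_i=1+(2i-1)h_n$, for $1\le i\le1/(2h_n)$.

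On each *active cell* $(e_i-h_n,e_i]$, set
$$dN^n_y=e_i^{-\alpha}\varphi_n\big((e_i-y)/h_n\big)\,dW_y^n$$
until the process $e_i^\alpha h_n^{-H}\int_{e_i-h_n}^{\cdot}k(e_i-y)\,dN_y^n$ reaches $\pm c_*$. At all other times set $dN^n=0$. By time change, the values $\xi_i$ of these processes at $e_i$ are independent copies of $\xi$.

The density of $[N^n]$ is at most $2\bar v_n$, where
$$\bar v_n(y)=\sum_i\varphi_n\big((e_i-y)/h_n\big)^2$$
is deterministic.

Let $\chi_n$ equal $\xi_i$ on $(e_i-h_n,e_i]$, equal $-\xi_i$ on $(e_i,e_i+h_n]$, and vanish on $(2,3]$. We claim that
$$\|r^\alpha w_n^{N^n}(r)-\chi_n(r)\|_{L^{1/H}(P)}\le C(\varepsilon_n+h_n),\qquad1<r\le3.\tag{19}$$
Let $I$ be the cell containing $r$. If some $e_i$ is an endpoint of $I$, remove from $g_I$ the term $\pm k(e_i-y)1_{(e_i-h_n,e_i]}(y)$. This term contributes $\pm(r/e_i)^\alpha\xi_i=\chi_n(r)+O(h_n)$.

On the $j$th active cell counted backwards from $I$, the remaining kernel is at most $Ch_n^\alpha j^{\alpha-1}$ in absolute value. Each active cell has bracket at most $2h_n\varepsilon_n^2$. So the remaining integral has bracket at most $Ch_n^{2H}\varepsilon_n^2$, and the BDG inequality gives (19).

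*Step 3: the choice of $h_n$.* Put $N^{<n}=N^\circ_{\cdot\wedge1}+\sum_{j<n}N^j$. Its volatility $\sigma^{<n}$ is bounded and vanishes on $(2,3]$. Put $y_n(r)=r^\alpha w_n^{N^{<n}}(r)$. We choose $h_n$ so small that two conditions hold.

The first condition is
$$\int g_I^2\,d[N^n]\le6\varepsilon_n^2|I|^{2H(1-1/n)}\quad\text{for all intervals }I\subset[0,3].\tag{20}$$
The left side is at most $2\|\varphi_n\|_\infty^2|I|^{2H}$. This proves (20) when $|I|$ is below a threshold $x_n>0$ that does not depend on $h_n$.

The functions $g_I^2$ with $|I|\ge x_n$ form a compact subset of $L^1$. As $h_n\to0$, $2\bar v_n$ converges weak-$*$ in $L^\infty$ to $\|\varphi_n\|_2^21_{[1,2]}$. So $\int 2\bar v_ng_I^2\le\varepsilon_n^2|I|^{2H}+o(1)$, uniformly over these $I$. This proves (20) for small $h_n$.

The second condition is that, with probability at least $1-1/n$,
$$\Big|\int_1^2|y_n+\chi_n|^\ell-\Phi_\ell(\sigma^{<n})\Big|\le\frac1n\quad(\ell=q,p),\qquad\int_2^3|y_n|^{1/H}\le\frac1n.\tag{21}$$
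Conditionally on $N^{<n}$, the integral $\int_1^2|y_n+\chi_n|^\ell$ is a sum of independent terms, one for each $i$. Its conditional mean is $\int_1^2f_\ell(y_n)$, because $\xi$ is symmetric. Its conditional variance is at most $2h_n\int_1^2(|y_n|+c_*)^{2\ell}$.

Apply Proposition 8(3) to the fixed martingale $N^{<n}$, as $h_n\to0$. In probability, the conditional mean tends to $\Phi_\ell(\sigma^{<n})$, the conditional variance tends to $0$, and $\int_2^3|y_n|^{1/H}$ tends to $0$. So (21) can be arranged.

*Step 4: the correction.* Let $\sigma$ be the volatility of $\sum_jN^j$ on $(1,2)$. Then $\|\sigma\|_{1/H}\le\sqrt2\sum_j\varepsilon_j\le\varepsilon_0$, and $\sigma^{<n}\to\sigma$ in $L^{1/H}(1,2)$.

Put $A_\ell=2-\Phi_\ell(\sigma)/m_\ell$. By (18), $\frac12<A_q<1<A_p\le2$. Define
$$z=(A_p/A_q)^{1/(p-q)},\qquad L=A_qz^{-q}.$$
These variables are known at time $2$. Moreover $z>1$ is bounded, $0<L<1$, and $z^\ell L=A_\ell$ for $\ell=q,p$. Set
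$$N^*=\int z\,1_{(2,2+L]}(y)\,y^{-\alpha}dB_y,\qquad N=N^\circ_{\cdot\wedge1}+\sum_jN^j+N^*.$$

The martingale $R=N-N^\circ$ satisfies (15). Indeed, (20) handles the layers with $H(1-1/j)\ge\beta$, and the finitely many other terms have bounded bracket density. Let $X=X^\circ+X^R$. Its volatility is $z>1$ on $(2,2+L)$, so $X$ is not an fBm.

*Step 5: the limits.* By (20) and the BDG inequality, the layers $j>n$ contribute at most $Ch_n^{-H}\sum_{j>n}\varepsilon_j\le C2^{-n}$ to $w_n(r)$ in $L^{1/H}(P)$.

Combine this with (7), (19) and (21). Up to errors whose $L^{1/H}(dr)$ norms tend to $0$ in probability,
$$u_n=y_n+\chi_n\ \text{ on }(1,2],\qquad u_n=r^\alpha w_n^{N^*}\ \text{ on }(2,3].$$
On $[0,1]$ we have $X=X^\circ$. Use Lemma 6 on $[0,1]$, (21) on $[1,2]$, and Proposition 8(3) for $N^*$ on $[2,3]$. For $\ell=q,p$ we obtain, in probability,
$$V_n^\ell(3)\to m_\ell+\Phi_\ell(\sigma)+m_\ell z^\ell L=3m_\ell .$$
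This proves (C). ∎

## References

* [BLP] A. Basse-O'Connor, R. Lachièze-Rey and M. Podolskij, Power variation for a class of stationary increments Lévy driven moving averages, *Ann. Probab.* 45 (2017), 4477–4528.
* [HNS] Y. Hu, D. Nualart and J. Song, Fractional martingales and characterization of the fractional Brownian motion, *Ann. Probab.* 37 (2009), 2404–2430; arXiv:0711.1313.
* [JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
* [KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
* [MvN] B. B. Mandelbrot and J. W. Van Ness, Fractional Brownian motions, fractional noises and applications, *SIAM Rev.* 10 (1968), 422–437.
* [MV] Yu. Mishura and E. Valkeila, An extension of the Lévy characterization to fractional Brownian motion, *Ann. Probab.* 39 (2011), 439–470; arXiv:math/0611913.
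* [NVV] I. Norros, E. Valkeila and J. Virtamo, An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions, *Bernoulli* 5 (1999), 571–587.
* [RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
* [SV] T. Sottinen and L. Viitasaari, Prediction law of fractional Brownian motion, arXiv:1610.02900.
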